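\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{nonexample}[thm]{Non-Example}
\newtheorem{problem}{Problem}

\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\hook}{hook}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}

\title{The Schur Support of a Ribbon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2017, Gaetz, Hardt, and Sridhar gave one sufficient and one necessary condition for the Schur support of a ribbon to be unchanged by every permutation of its rows, and conjectured that the necessary condition is sufficient. We determine the Schur support of every ribbon. A partition $\nu$ of the right size lies in the support if and only if, for all $a$ and $b$, no $a$ rows and $b$ columns of the ribbon cover more boxes than the first $a$ rows and first $b$ columns of $\nu$. The same holds for the Specht module of any forest. From this we deduce the conjecture, an explicit classification of support equalities among ribbons with no row of length one, and a polynomial-time test for support equality among all ribbons.
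\end{abstract}

\maketitle

\section{Introduction}

The Schur support of a skew shape records which Schur functions occur in its skew Schur function. In principle it is described by the Horn inequalities \cite{Klyachko,KT}, but these are numerous and recursively defined, which makes them hard to use for comparing two shapes. McNamara \cite{McNamara} found necessary conditions for two supports to agree, and McNamara and van Willigenburg \cite{MvW} computed the supports of equitable ribbons.

In \cite{GHS}, Gaetz, Hardt, and Sridhar study ribbons whose rows all have at least two boxes. They ask which of these have \emph{full equivalence class}, meaning that the support does not depend on the order of the rows. They show that it suffices for every three row lengths to satisfy the strict triangle inequality. They also prove a necessary condition, report that it is sufficient for ribbons with three or four rows, and conjecture that it is always sufficient. More generally, they ask which permutations of the rows of a given ribbon preserve its support.

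The work closest to ours is that of Azenhas and Mamede \cite{AM}, who determine the support when the row lengths are at least two and in monotone order. They show that the necessary condition of \cite{GHS} holds exactly when the support of the monotone ribbon is a whole interval in dominance order. For rows in arbitrary order they give necessary inequalities, and observe that the conjecture would follow if these were sufficient. Further bounds on the support of a ribbon are given by Hamre, Schr\"oter, Vecchi, and Verkama \cite{HSVV}.

Here we determine the support of every ribbon, with no restriction on the lengths or the order of its rows (Theorem \ref{thm:main}). Equivalently, we decide when there is a standard Young tableau with a prescribed shape and a prescribed descent set. The theorem holds for all forest diagrams in the sense of Liu \cite{Liu}. These include disjoint unions of single rows and single columns, for which the question is the nonvanishing of hook Kostka numbers and was answered by Hiep and Nguyen-Dang \cite{HN}.

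Section \ref{sec:prelim} collects background, and Section \ref{sec:support} contains the proof of the main theorem. In Section \ref{sec:equal}, we find exactly which row permutations preserve the support in the setting of \cite{GHS} (Theorem \ref{thm:equal}), and we prove the conjecture (Corollary \ref{cor:conj}). In Section \ref{sec:general}, we show that the support of any ribbon is a sublattice of the dominance lattice, and use this to compare the supports of arbitrary ribbons.

\section{Preliminaries} \label{sec:prelim}

We first fix notation for Schur functions and ribbons. We then recall the facts about Specht modules and tensor spaces that will turn membership in a support into a question of linear algebra.

\subsection{Schur Functions}

A \emph{diagram} is a finite set of \emph{boxes} $(i,j)$, where the row index $i$ and the column index $j$ are positive integers. Rows are numbered from the top. We identify a partition $\nu$ with the diagram $\{(p,q): q\le \nu_p\}$, pad it with zero parts when convenient, and write $\nu'$ for its conjugate. Put
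$$P_a(\nu)=\nu_1+\cdots+\nu_a .$$
For partitions $\lambda,\nu$ of $n$, we write $\nu\trianglerighteq\lambda$ if $P_a(\nu)\ge P_a(\lambda)$ for all $a$. This \emph{dominance order} is a lattice. The meet is found by taking the minimum of the partial sums, and conjugation reverses the order \cite{Brylawski}. We write $x_+=\max(x,0)$.

\begin{defn}
The \emph{Schur support} $[D]$ of a skew shape $D$ is the set of partitions $\nu$ for which $s_\nu$ has nonzero coefficient in the skew Schur function $s_D$.
\end{defn}

\subsection{Ribbons and Forests}

A \emph{ribbon} is a connected skew shape with no $2\times2$ block. We denote it by its sequence of row lengths $\alpha=(\alpha_1,\ldots,\alpha_m)$, and we allow rows of length one unless we say otherwise. The coefficient of $s_\nu$ in its skew Schur function counts the standard Young tableaux of shape $\nu$ with descent set $\{\alpha_1,\alpha_1+\alpha_2,\ldots,\alpha_1+\cdots+\alpha_{m-1}\}$ \cite{Gessel}.

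\begin{defn}[\cite{GHS}]
For $\pi\in S_m$, let $\alpha_\pi=(\alpha_{\pi^{-1}(1)},\ldots,\alpha_{\pi^{-1}(m)})$. The ribbon $\alpha$ has \emph{full equivalence class} if all the $\alpha_\pi$ have the same support.
\end{defn}

A diagram determines a bipartite graph whose vertices are the rows and columns, with one edge for each box. The diagram is a \emph{forest} if this graph has no cycle. Equivalently, every nonempty subset of the diagram has a box that is alone, within that subset, in its row or in its column.

Every skew shape with no $2\times 2$ block is a forest. Indeed, let $(i,j)$ be the rightmost box in the top row of a nonempty subset. If it were alone in neither its row nor its column, then the skew shape would contain $(i,j-1)$ and $(i+1,j)$, and hence also $(i+1,j-1)$.

\subsection{Specht Modules}

Let $D$ be any diagram with $n$ boxes, numbered $1,\ldots,n$. In $\CC[S_n]$, let $R_D$ be the sum of the permutations that preserve each row of $D$, and let $C_D$ be the signed sum of those that preserve each column. The \emph{Specht module} of $D$ is $S^D=\CC[S_n]C_DR_D$. The modules $S^\nu$ with $\nu\vdash n$ are the irreducible representations of $S_n$.

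\begin{thm}[\cite{JP}; see also \cite{Liu}] \label{thm:JP}
If $D$ is a skew shape, then the multiplicity of $S^\nu$ in $S^D$ is the coefficient of $s_\nu$ in $s_D$.
\end{thm}

We may therefore define $[D]$, for an arbitrary diagram $D$, to be the set of $\nu$ such that $S^\nu$ occurs in $S^D$. If $z_\nu\in\CC[S_n]$ is the central idempotent belonging to $S^\nu$, then
\begin{equation} \label{eq:idem}
\nu\in[D]\iff z_\nu C_DR_D\ne0 .
\end{equation}

\subsection{Tensor Spaces}

Let $U=V=\CC^k$ with $k\ge n$, and let $\mathbb S_\nu U$ be the irreducible representation of $\GL(U)$ with highest weight $\nu\vdash n$. We use two classical facts; see \cite[Lecture 6]{FH}. The first is Schur--Weyl duality, by which $z_\nu$ acts on $U^{\otimes n}$ as the projection onto the $\mathbb S_\nu U$-isotypic component. The second is the decomposition
\begin{equation} \label{eq:cauchy}
{\textstyle\bigwedge^n}(U\otimes V)=\bigoplus_{\nu\vdash n}W_\nu,\qquad W_\nu\cong \mathbb S_\nu U\otimes \mathbb S_{\nu'}V,
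\end{equation}
into pairwise nonisomorphic irreducible representations of $\GL(U)\times\GL(V)$.

\section{A Description of the Support} \label{sec:support}

For a diagram $D$ and integers $a,b\ge0$, let $\cov_D(a,b)$ be the largest number of boxes of $D$ that lie in a union of $a$ rows and $b$ columns. For a partition $\nu$, let
$$\hook_\nu(a,b)=\#\{(p,q)\in\nu:\ p\le a\text{ or }q\le b\}=|\nu|-\sum_{p>a}(\nu_p-b)_+ .$$
This section is devoted to our main result.

\begin{thm} \label{thm:main}
Let $D$ be a ribbon, or more generally a forest, with $n$ boxes, and let $\nu\vdash n$. Then $\nu\in[D]$ if and only if
\begin{equation} \label{eq:main}
\cov_D(a,b)\le\hook_\nu(a,b)\qquad\text{for all }a,b\ge0 .
\end{equation}
\end{thm}

The inequalities with $a\ge n$ or $b\ge n$ are trivial. Those with $b=0$ say that $\nu$ dominates the partition of row lengths of $D$, and those with $a=0$ say that $\nu'$ dominates the partition of column lengths. These two bounds are well known (see \cite{McNamara}). Before giving the proof, we show what the other inequalities contribute and why cycles must be excluded.

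\begin{example}
Let $\alpha=(1,1,3,3)$, whose column lengths are $1,1,2,1,3$. The two dominance bounds leave seven candidates:
$$(5,2,1),\ (5,1,1,1),\ (4,3,1),\ (4,2,2),\ (4,2,1,1),\ (3,3,2),\ (3,3,1,1).$$
The last row and last column cover six boxes, which rules out $(3,3,2)$. The last two rows and last column cover all eight boxes, which rules out $(4,2,2)$. The other five candidates satisfy \eqref{eq:main}. This agrees with Pieri's rule, since the skew Schur function of $\alpha$ is $s_{(3,1,1)}s_{(3)}-s_{(6,1,1)}$.
\end{example}

\begin{nonexample} \label{nonex}
The skew shape $D=(3,2,2)/(2)$ contains a $2\times2$ block, and $s_D=s_{(1)}s_{(2,2)}=s_{(3,2)}+s_{(2,2,1)}$. The partition $(3,1,1)$ satisfies \eqref{eq:main} but is not in $[D]$.
\end{nonexample}

The proof rests on three lemmas. Lemma \ref{lem:det} shows that $\nu\in[D]$ exactly when a certain matrix is nonsingular. Lemmas \ref{lem:row} and \ref{lem:leaf} describe how the rank of this matrix behaves when a row or a box is removed from $D$. For a forest, they determine the rank by induction (Proposition \ref{prop:rank}).

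Let $K$ be the field of rational functions over $\CC$ in indeterminates $x_{pi}$ and $y_{qj}$, where $p,i,q,j\ge1$. Let $\nu$ be a partition of any size, possibly empty, and let $K^\nu$ be the space of arrays indexed by the boxes of $\nu$ with entries in $K$. To each box $(i,j)$ we attach the vector
$$t_{ij}=(x_{pi}\,y_{qj})_{(p,q)\in\nu}\in K^\nu .$$
For a diagram $D$, let $L_\nu(D)$ be the span of the $t_{ij}$ with $(i,j)\in D$, and put
$$r_\nu(D)=\dim_K L_\nu(D).$$
Transposing both $D$ and $\nu$ does not change $r_\nu(D)$, so each statement below about rows has a counterpart for columns.

Vectors of this form underlie balanced shifting and bipartite rigidity \cite{BN,KNN}. Our first lemma is a relative of the tangent space criteria of Belkale \cite{Belkale} and Purbhoo \cite{Purbhoo} for the nonvanishing of Littlewood--Richardson coefficients. We prove it directly for all diagrams.

\begin{lem} \label{lem:det}
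Let $D$ be a diagram with $n$ boxes and let $\nu\vdash n$. Then $\nu\in[D]$ if and only if $r_\nu(D)=n$.
\end{lem}

\begin{proof}
Choose $k\ge n$ at least as large as every row and column index of $D$. Let $e_1,\ldots,e_k$ and $f_1,\ldots,f_k$ be the standard bases of $U=V=\CC^k$. For each $n$-box diagram $E\subseteq\{1,\ldots,k\}^2$, order its boxes and set
$$\omega_E=\bigwedge_{(i,j)\in E}e_i\otimes f_j .$$
Give $\bigwedge^n(U\otimes V)$ the Hermitian form for which the $\omega_E$ are an orthonormal basis. We show that each of the two conditions in the lemma holds if and only if $\omega_D$ has nonzero component in the summand $W_\nu$ of \eqref{eq:cauchy}.

The condition $r_\nu(D)=n$ says that the polynomial
$$\Delta(x,y)=\det(x_{pi}\,y_{qj})_{(p,q)\in\nu,\ (i,j)\in D}$$
is nonzero, or equivalently that it is nonzero at some $(g,h)\in\GL(U)\times\GL(V)$. Up to a sign,
$$\Delta(g,h)=\langle (g,h)\omega_D,\ \omega_\nu\rangle=\langle \omega_D,\ (g^*,h^*)\omega_\nu\rangle .$$
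Pairs of upper triangular matrices preserve the span of the $e_p\otimes f_q$ with $(p,q)\in\nu$. Hence $\omega_\nu$ is a highest weight vector of weight $(\nu,\nu')$, and its translates span $W_\nu$. So $\Delta\ne0$ exactly when $\omega_D\notin W_\nu^\perp$. The group is closed under adjoints, so $W_\nu^\perp$ is a subrepresentation, and it must be the sum of the other summands in \eqref{eq:cauchy}. This settles the condition $r_\nu(D)=n$.

Now let $(i_1,j_1),\ldots,(i_n,j_n)$ be the boxes of $D$, and put $e=e_{i_1}\otimes\cdots\otimes e_{i_n}$ and $f=f_{j_1}\otimes\cdots\otimes f_{j_n}$. Antisymmetrization embeds $\bigwedge^n(U\otimes V)$ equivariantly in $U^{\otimes n}\otimes V^{\otimes n}$, and sends $\omega_D$ to $\sum_{\sigma}\sgn(\sigma)\,\sigma e\otimes\sigma f$. By Schur--Weyl duality, $z_\nu\otimes1$ restricts to the projection onto $W_\nu$. The stabilizer of $f$ in $S_n$ is the group of permutations preserving each column of $D$. If $\tau$ runs over representatives of its left cosets, then the component of $\omega_D$ in $W_\nu$ is
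$$\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma z_\nu e\otimes\sigma f=\sum_\tau\sgn(\tau)\,\tau z_\nu C_De\otimes\tau f .$$
The $\tau f$ are distinct basis vectors, so this is nonzero if and only if $z_\nu C_De\ne0$. Finally, the stabilizer of $e$ is the group of permutations preserving each row of $D$, so $\sigma e\mapsto\sigma R_D$ defines an isomorphism of modules $\CC[S_n]e\to\CC[S_n]R_D$. Thus $z_\nu C_De\neq0$ if and only if $z_\nu C_DR_D\ne0$. By \eqref{eq:idem}, this means $\nu\in[D]$.
\end{proof}

For finite sets $A$ of row indices and $B$ of column indices, let $D_{A,B}$ be the set of boxes $(i,j)\in D$ with $i\notin A$ and $j\notin B$. Write $\nu^-=(\nu_2,\nu_3,\ldots)$.

Fix a row index $i$. For $1\le q\le\nu_1$, let $\xi_q\in K^\nu$ have entry $x_{pi}$ in each box $(p,q)$ of the $q^{th}$ column of $\nu$, and zeros elsewhere. These vectors are a basis of a subspace $X_i$ of dimension $\nu_1$, and
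\begin{equation} \label{eq:t}
t_{ij}=\sum_{q=1}^{\nu_1}y_{qj}\,\xi_q .
\end{equation}

\begin{lem} \label{lem:row}
For every diagram $D$, partition $\nu$, and row index $i$,
$$\dim\bigl(X_i+L_\nu(D)\bigr)=\nu_1+r_{\nu^-}(D_{\{i\},\emptyset}).$$
\end{lem}

\begin{proof}
Define a linear map $\varphi:K^\nu\to K^{\nu^-}$ by
$$\varphi(T)_{p,q}=T_{p+1,q}-\frac{x_{p+1,i}}{x_{1i}}\,T_{1,q}.$$
This makes sense because $(p+1,q)\in\nu$ implies $(1,q)\in\nu$. We have $\varphi(T)=0$ exactly when $T=\sum_q(T_{1,q}/x_{1i})\xi_q$, so the kernel of $\varphi$ is $X_i$. It remains to compute the dimension of $\varphi(L_\nu(D))$.

For any box $(k,j)$,
$$\varphi(t_{kj})=(\tilde x_{pk}\,y_{qj})_{(p,q)\in\nu^-},\qquad\text{where}\quad \tilde x_{pk}=x_{p+1,k}-\frac{x_{p+1,i}\,x_{1k}}{x_{1i}} .$$
This vector is zero if $k=i$. Let $F$ be the subfield of $K$ generated over $\CC$ by all the $y_{qj}$, all the $x_{1k}$, and all the $x_{pi}$ with our fixed $i$. For $p\ge 1$ and $k\ne i$, the element $\tilde x_{pk}$ differs from the indeterminate $x_{p+1,k}$ by an element of $F$. These elements are therefore algebraically independent over $F$, and so, together with the $y_{qj}$, they are algebraically independent over $\CC$. It follows that the vectors $\varphi(t_{kj})$ with $(k,j)\in D_{\{i\},\emptyset}$ have rank $r_{\nu^-}(D_{\{i\},\emptyset})$.
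\end{proof}

The next lemma uses the fact that a generic vector of one subspace can lie in a second, fixed subspace only if the first is contained in the second. This device is familiar from linear-algebraic treatments of Rado's theorem; compare \cite{Lovasz}.

\begin{lem} \label{lem:leaf}
Suppose that $(i,j)$ is the only box of $D$ in column $j$, and let $E=D\setminus\{(i,j)\}$. Then
$$r_\nu(D)=r_\nu(E)+1\qquad\text{or}\qquad r_\nu(D)=\nu_1+r_{\nu^-}(D_{\{i\},\emptyset}).$$
\end{lem}

\begin{proof}
If $t_{ij}\notin L_\nu(E)$, the first equality holds. Suppose that $t_{ij}\in L_\nu(E)$. Let $K_0\subset K$ be generated over $\CC$ by all the indeterminates except $y_{1j},y_{2j},\ldots$. Since $E$ has no box in column $j$, the space $L_\nu(E)$ is spanned by vectors with entries in $K_0$. It is therefore the common kernel of some linear forms with coefficients in $K_0$.

Let $\ell$ be one of these forms. By \eqref{eq:t}, we have $\sum_q y_{qj}\,\ell(\xi_q)=0$. Each $\ell(\xi_q)$ lies in $K_0$ and the $y_{qj}$ are linearly independent over $K_0$, so every $\ell(\xi_q)$ is zero. Hence $X_i\subseteq L_\nu(E)\subseteq L_\nu(D)$, and Lemma \ref{lem:row} gives the second equality.
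\end{proof}

We can now compute the rank. For the induction it is essential that $\nu$ and $D$ may have different sizes.

\begin{prop} \label{prop:rank}
For every forest $D$ and every partition $\nu$,
$$r_\nu(D)=\min_{A,B}\Bigl(\hook_\nu(|A|,|B|)+|D_{A,B}|\Bigr).$$
For an arbitrary diagram $D$, the left side is at most the right side.
\end{prop}

\begin{proof}
Lemma \ref{lem:row} gives $r_\nu(D)\le\nu_1+r_{\nu^-}(D_{\{i\},\emptyset})$ for any diagram. Apply this once for each row in $A$, and then apply its transpose once for each column in $B$. The process strips the first $|A|$ rows and first $|B|$ columns from $\nu$, leaving some partition $\kappa$, and we obtain
$$r_\nu(D)\le\hook_\nu(|A|,|B|)+r_\kappa(D_{A,B})\le\hook_\nu(|A|,|B|)+|D_{A,B}| .$$

Now let $D$ be a forest. We prove by induction on $|D|$, for all $\nu$ at once, that there are $A$ and $B$ with $r_\nu(D)\ge\hook_\nu(|A|,|B|)+|D_{A,B}|$. If $D$ is empty, take $A=B=\emptyset$. Otherwise, some box $(i,j)$ is alone in its row or its column. After transposing if necessary, we may assume that it is alone in its column, so Lemma \ref{lem:leaf} applies.

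In the first case of that lemma, take the sets $A,B$ that the induction hypothesis provides for $E$ and $\nu$. Then
$$r_\nu(D)\ge\hook_\nu(|A|,|B|)+|E_{A,B}|+1\ge\hook_\nu(|A|,|B|)+|D_{A,B}| .$$
In the second case, take the sets $A,B$ that it provides for the smaller forest $D_{\{i\},\emptyset}$ and $\nu^-$, and put $A'=A\cup\{i\}$. Since $\nu_1+\hook_{\nu^-}(a,b)=\hook_\nu(a+1,b)$,
$$r_\nu(D)\ge\hook_\nu(|A|+1,|B|)+|D_{A',B}|\ge\hook_\nu(|A'|,|B|)+|D_{A',B}| .$$
In both cases we have found the required sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:det} and Proposition \ref{prop:rank}, we have $\nu\in[D]$ if and only if
\begin{equation} \label{eq:AB}
\hook_\nu(|A|,|B|)+|D_{A,B}|\ge n\qquad\text{for all }A,B .
\end{equation}
The rows in $A$ and the columns in $B$ cover $n-|D_{A,B}|$ boxes of $D$, so this is \eqref{eq:main}.
\end{proof}

With the support in hand, we turn to the question of when two ribbons share it.

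\section{A Necessary and Sufficient Condition} \label{sec:equal}

Throughout this section, as in \cite{GHS}, $\alpha=(\alpha_1,\ldots,\alpha_m)$ is a ribbon with $m\ge3$ and each $\alpha_i\ge2$. Let $n$ be its size and let $\lambda$ be the weakly decreasing rearrangement of $\alpha$. For $I\subseteq\{1,\ldots,m\}$, let $\adj(I)$ be the number of $i$ such that both $i$ and $i+1$ are in $I$. For $0\le j\le m-1$, define
\begin{align*}
c_j(\alpha)&=\min_{|I|=m-j}\Bigl(\sum_{i\in I}\alpha_i-\adj(I)\Bigr),\\
M_j&=\max\Bigl\{k\in\mathbb Z:\ k+\sum_{i\le j}\max(\lambda_i,k)\le n\Bigr\},\\
w_j(\alpha)&=\min\bigl(c_j(\alpha),M_j\bigr).
\end{align*}
Thus $c_j(\alpha)$ is the least number of nonempty columns that can remain after $j$ rows of $\alpha$ are erased, while $M_j$ does not depend on the order of the rows.

Two ribbons with the same support are permutations of each other \cite{McNamara,GHS}. The following theorem therefore classifies all support equalities among the ribbons of this section.

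\begin{thm} \label{thm:equal}
Let $\pi\in S_m$. Then $[\alpha]\subseteq[\alpha_\pi]$ if and only if $w_j(\alpha)\le w_j(\alpha_\pi)$ for all $1\le j\le m-2$. In particular,
$$[\alpha]=[\alpha_\pi]\iff w_j(\alpha)=w_j(\alpha_\pi)\ \text{ for all }1\le j\le m-2 .$$
\end{thm}

As a consequence, we obtain the conjecture of Gaetz, Hardt, and Sridhar.

\begin{cor} \label{cor:conj}
Suppose that $\alpha_1\ge\cdots\ge\alpha_m\ge2$, and for $1\le j\le m-2$ let
$$N_j=\max\Bigl\{k\in\mathbb Z:\ \sum_{i\le j}(k-\alpha_i)_+\le m-j-2\Bigr\}.$$
Then $\alpha$ has full equivalence class if and only if
\begin{equation} \label{eq:GHS}
N_j<\sum_{i=j+1}^m\alpha_i-(m-j-2)
\end{equation}
for all $1\le j\le m-2$.
\end{cor}

We illustrate these statements with two ribbons considered in \cite{GHS}.

\begin{example}
For $\alpha=(10,8,6,5,4)$, we have $(M_1,M_2,M_3)=(16,11,7)$. In every order of the rows, $c_1\ge20$, $c_2\ge13$, and $c_3\ge8$, so $(w_1,w_2,w_3)=(16,11,7)$. Hence $\alpha$ has full equivalence class, although the lengths $4,5,10$ violate the triangle inequality.
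\end{example}

\begin{nonexample}
For $\alpha=(13,10,5,4,3)$, we have $(M_1,M_2,M_3)=(17,11,6)$. In every order of the rows, $c_1\ge19$, $c_2\ge10$, and $c_3\ge6$. Moreover, $c_2=10$ exactly when the three shortest rows are consecutive. So the $120$ permutations of $\alpha$ have just two supports: $36$ of them have $(w_1,w_2,w_3)=(17,10,6)$, and $84$ have $(17,11,6)$. By Lemma \ref{lem:two} below, these supports differ only in the partition $(13,11,11)$.
\end{nonexample}

We begin the proofs by simplifying \eqref{eq:main}. When $\alpha=\lambda$, the next lemma is due to Azenhas and Mamede \cite{AM}.

\begin{lem} \label{lem:two}
A partition $\nu\vdash n$ lies in $[\alpha]$ if and only if $\nu\trianglerighteq\lambda$ and $\nu_{j+1}\le c_j(\alpha)$ for all $0\le j\le m-1$.
\end{lem}

\begin{proof}
In \eqref{eq:AB} it is enough to consider $A\subseteq\{1,\ldots,m\}$. Fix such a set, let $j=|A|$, and let $I$ be its complement. The rows in $I$ contain $s=\sum_{i\in I}\alpha_i$ boxes. Since every row has at least two boxes, these boxes occupy $c=s-\adj(I)$ columns, of which $\adj(I)$ contain two boxes and the rest contain one. The least number of boxes that can remain after $b$ columns are erased is thus $\max(s-2b,\,c-b,\,0)$. So, for this $A$, condition \eqref{eq:AB} reads
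\begin{equation} \label{eq:fixedA}
\sum_{p>j}(\nu_p-b)_+\le\max(s-2b,\,c-b,\,0)\qquad\text{for all }b\ge0 .
\end{equation}
Taking $b=0$ and $b=c$ gives
\begin{equation} \label{eq:pair}
\sum_{p>j}\nu_p\le s\qquad\text{and}\qquad\nu_{j+1}\le c .
\end{equation}
Conversely, assume \eqref{eq:pair}. According as the sum in \eqref{eq:fixedA} has no nonzero term, one nonzero term, or at least two, it is at most $0$, $c-b$, or $s-2b$. So \eqref{eq:fixedA} and \eqref{eq:pair} are equivalent.

Now let $A$ vary. For each $j$, the least value of $s$ is $\sum_{p>j}\lambda_p$, so the first inequalities in \eqref{eq:pair} together say that $\nu\trianglerighteq\lambda$. The second inequalities say that $\nu_{j+1}\le c_j(\alpha)$ for $j<m$ and that $\nu_{m+1}=0$. The last of these already follows from $\nu\trianglerighteq\lambda$.
\end{proof}

The bound $c_j(\alpha)$ need not be attained. The next lemma finds the sharp bound.

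\begin{lem} \label{lem:sharp}
For $0\le j\le m-1$, the largest value of $\nu_{j+1}$ over all $\nu\in[\alpha]$ is $w_j(\alpha)$.
\end{lem}

\begin{proof}
Let $\nu\in[\alpha]$ and $k=\nu_{j+1}$, and let $t$ be the number of $i\le j$ with $\lambda_i>k$. Since $P_t(\nu)\ge P_t(\lambda)$ and $\nu_{t+1},\ldots,\nu_{j+1}\ge k$,
$$n\ge P_{j+1}(\nu)\ge k+\sum_{i\le j}\max(\lambda_i,k).$$
Hence $k\le M_j$. Lemma \ref{lem:two} gives $k\le c_j(\alpha)$, so $k\le w_j(\alpha)$.

Now put $k=w_j(\alpha)$. Erasing a further row cannot create a nonempty column, so $c_0(\alpha)\ge c_1(\alpha)\ge\cdots$. After $i$ rows are erased, some row of length at least $\lambda_{i+1}$ remains, so $c_i(\alpha)\ge\lambda_{i+1}$. Also $M_j\ge\lambda_{j+1}$, and therefore $k\ge\lambda_{j+1}$. It follows that
$$\bigl(\max(\lambda_1,k),\ldots,\max(\lambda_j,k),\ k,\ \lambda_{j+2},\ldots,\lambda_m\bigr)$$
is a partition of size at least $n$. Because $k\le M_j$, its first $j+1$ parts sum to at most $n$. Remove boxes one at a time from the end of the lowest nonempty row until $n$ remain, and call the result $\nu$. The first $j+1$ rows are untouched, so $\nu_{j+1}=k$.

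We have $\nu_i\ge\lambda_i$ for $i\le j+1$ and $\nu_i\le\lambda_i$ for $i>j+1$, whence $\nu\trianglerighteq\lambda$. For $0\le i\le j$, we have $\nu_{i+1}=\max(\lambda_{i+1},k)\le c_i(\alpha)$, since $k\le c_j(\alpha)\le c_i(\alpha)$. For $j<i\le m-1$, we have $\nu_{i+1}\le\lambda_{i+1}\le c_i(\alpha)$. By Lemma \ref{lem:two}, $\nu\in[\alpha]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
By Lemmas \ref{lem:two} and \ref{lem:sharp},
$$[\alpha]=\{\nu\vdash n:\ \nu\trianglerighteq\lambda\ \text{ and }\ \nu_{j+1}\le w_j(\alpha)\text{ for }0\le j\le m-1\},$$
and each bound $w_j(\alpha)$ is attained. The same is true of $\alpha_\pi$, with the same $\lambda$. Thus $[\alpha]\subseteq[\alpha_\pi]$ if and only if $w_j(\alpha)\le w_j(\alpha_\pi)$ for $0\le j\le m-1$. The two extreme values $w_0=n-m+1$ and $w_{m-1}=\lambda_m$ do not depend on the order of the rows, so they may be omitted.
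\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
For $1\le j\le m-2$, put $T_j=\sum_{i>j}\alpha_i$ and $k_j=T_j-(m-j-2)$. Any $m-j$ rows of $\alpha_\pi$ have total length at least $T_j$ and include at most $m-j-1$ adjacent pairs. Hence
\begin{equation} \label{eq:cj}
c_j(\alpha_\pi)\ge k_j-1,
\end{equation}
with equality exactly when some $m-j$ consecutive rows of $\alpha_\pi$ have total length $T_j$. In particular, $c_j(\alpha)=k_j-1$. Next, since $\max(\alpha_i,k)=\alpha_i+(k-\alpha_i)_+$,
\begin{equation} \label{eq:MN}
M_j\ge k_j\iff\sum_{i\le j}(k_j-\alpha_i)_+\le T_j-k_j=m-j-2\iff N_j\ge k_j .
\end{equation}
So \eqref{eq:GHS} is equivalent to $M_j\le k_j-1$.

If \eqref{eq:GHS} holds for every $j$, then \eqref{eq:cj} gives $w_j(\alpha_\pi)=M_j$ for all $\pi$ and all $1\le j\le m-2$. By Theorem \ref{thm:equal}, $\alpha$ has full equivalence class.

The converse is proved in \cite{GHS}; we recover it using the same transposition. Suppose that \eqref{eq:GHS} fails for some $j$. By \eqref{eq:MN}, $M_j\ge k_j$ and $k_j-\alpha_j\le m-j-2$. As all rows have at least two boxes,
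$$\alpha_j\ge T_j-2(m-j-2)\ge\alpha_{j+1}+2 .$$
In $\beta=\alpha_{(j\;j+1)}$, the only set of $m-j$ rows with total length $T_j$ is therefore $\{j,j+2,\ldots,m\}$, and these rows are not consecutive. So $c_j(\beta)\ge k_j$, and $w_j(\beta)\ge k_j>w_j(\alpha)$. Hence $[\beta]\ne[\alpha]$.
\end{proof}

\section{Ribbons with Arbitrary Row Lengths} \label{sec:general}

We now allow rows of length one again. Theorem \ref{thm:main} lets us compare two supports by testing every partition of $n$. The next theorem shows that at most $n^2$ partitions need to be tested.

\begin{thm} \label{thm:lattice}
Let $\alpha$ and $\beta$ be any ribbons with $n$ boxes.
\begin{enumerate}
\item The support $[\alpha]$ is closed under meets and joins in dominance order. In particular, for $1\le s,t\le n$, the set $\{\nu\in[\alpha]:P_s(\nu)\ge t\}$ is either empty or has a least element $\nu^{s,t}$.
\item We have $[\alpha]\subseteq[\beta]$ if and only if each $\nu^{s,t}$ that exists lies in $[\beta]$.
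\item Whether $[\alpha]\subseteq[\beta]$, and hence whether $[\alpha]=[\beta]$, can be decided in time polynomial in $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $\nu\vdash n$ and $0\le a\le n$, the parts of $\nu$ weakly decrease, so
$$n-\hook_\nu(a,b)=\max_{a\le d\le n}\bigl(P_d(\nu)-P_a(\nu)-(d-a)b\bigr).$$
Set $G(a,d)=\min_{0\le b\le n}\bigl((d-a)b+n-\cov_\alpha(a,b)\bigr)$. Theorem \ref{thm:main} then says that $\nu\in[\alpha]$ if and only if
\begin{equation} \label{eq:diff}
P_d(\nu)-P_a(\nu)\le G(a,d)\qquad\text{for all }0\le a<d\le n .
\end{equation}
Let $\kappa$ be the meet of $\mu,\nu\in[\alpha]$, and fix $a<d$. Without loss of generality, $P_a(\kappa)=P_a(\nu)$. Since $P_d(\kappa)\le P_d(\nu)$, inequality \eqref{eq:diff} passes from $\nu$ to $\kappa$. Thus $[\alpha]$ is closed under meets. By the symmetry of \eqref{eq:main}, conjugation carries $[\alpha]$ onto the support of the transposed ribbon. That support is closed under meets, so $[\alpha]$ is closed under joins.

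(2) Let $\nu\in[\alpha]$. For each $s$, the partition $\nu^{s,P_s(\nu)}$ exists, is dominated by $\nu$, and has the same $s^{th}$ partial sum as $\nu$. Hence $\nu$ is the join of these $n$ partitions. If they all lie in $[\beta]$, then so does $\nu$, by (1) applied to $\beta$. The converse is immediate.

(3) The numbers $\cov_\alpha(a,b)$ can be computed by dynamic programming. Walk along the ribbon one box at a time. The state records how many rows and how many columns have been selected, and whether the current row and current column are among them. For each state, keep the largest number of boxes covered so far. The walk never returns to a row or column it has left, so this is correct, and there are $O(n^2)$ states at each step. The same applies to $\beta$. We can therefore compute $G$, and test membership in $[\beta]$, in polynomial time.

It remains to find $\nu^{s,t}$. By \eqref{eq:diff}, taking partial sums identifies the $\nu\in[\alpha]$ having $P_s(\nu)\ge t$ with the sequences of nonnegative integers $(p_0,\ldots,p_n)$ that satisfy the upper bounds $p_0\le0$ and $p_i\le n$ together with the lower bounds
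$$p_s\ge t,\quad p_n\ge n,\quad p_i\ge p_{i-1},\quad p_i\ge\tfrac12(p_{i-1}+p_{i+1}),\quad p_a\ge p_d-G(a,d),$$
for all indices for which these make sense. Start from the zero sequence. As long as some lower bound fails, add $1$ to the entry on its left side. Each right side is a weakly increasing function of the sequence, so the current sequence always stays entrywise at most every solution. Within $n^2+1$ steps, one of two things happens. Either an upper bound is violated, and there is no solution, or all the bounds hold, and we have found the partial sums of $\nu^{s,t}$.
\end{proof}

\section{Concluding Remarks and Future Work}

We have described the Schur support of every ribbon and, for the ribbons studied in \cite{GHS}, determined exactly which row permutations preserve it. When rows of length one are allowed, our criterion for support equality is an algorithm rather than a formula. It would be pleasant to have the following extension of Lemma \ref{lem:sharp}.

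\begin{problem}
For an arbitrary ribbon $\alpha$, find a closed formula for the minimum of $\hook_\nu(a,b)$ over $\nu\in[\alpha]$.
\end{problem}

\noindent By Theorem \ref{thm:main}, these minima determine $[\alpha]$. They can exceed $\cov_\alpha(a,b)$: for $\alpha=(2,2,2,2)$ we have $\cov_\alpha(1,1)=4$, while $\hook_\nu(1,1)\ge5$ for every $\nu\vdash8$.

We have not settled the question of support equality for general skew shapes, which is also raised in \cite{GHS}. Lemma \ref{lem:det} and Proposition \ref{prop:rank} show that \eqref{eq:main} is necessary for every diagram, but by Non-Example \ref{nonex} it is not always sufficient.

\begin{problem}
For which skew shapes containing a $2\times2$ block do the inequalities \eqref{eq:main} describe the support?
\end{problem}

\end{document}
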